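\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cT}{\mathcal T}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}

\title{Identifiability of Time-Varying Speciation and Extinction Rates in Multitype Models of Diversification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birth-death models with time-varying rates are used to infer the history of speciation and extinction from a tree of living species. When all lineages share the same rates, infinitely many histories are known to give the same tree distribution. This work shows that the obstruction generically disappears when rates also depend on a heritable type, even though no type is ever observed. Each of finitely many types has its own arbitrary speciation and extinction rate functions, and types change along lineages and at speciation by a mechanism that is constant in time. If there is any chance of change at speciation, all rate functions and the mechanism itself are generically identifiable up to label swapping. If there is none, exactly one function is left undetermined, and it is fixed when, for instance, speciation depends on type and extinction does not. Maximum likelihood over nonparametric classes of rate functions is shown to be consistent from a single tree as its depth goes to infinity.
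\end{abstract}

\noindent\emph{MSC:} Primary 60J80, 92D15; secondary 60J85, 62G20.\\
\emph{Keywords:} Diversification model, multitype branching process, congruence class, maximum likelihood.

\section{Introduction}

For most groups of organisms, the main evidence on past speciation and extinction is a dated tree relating the species alive today. Diversification models treat this tree as what remains of a branching process after all lineages without sampled descendants are removed \cite{Nee1994}. The hope is that the rates of the process, and their changes through time, can be recovered from it.

In \emph{time-dependent} models \cite{Kendall1948}, all lineages share a speciation rate $\lambda(t)$ and an extinction rate $\mu(t)$. Louca and Pennell \cite{Louca2020} showed that for these models the hope is unfounded. Each lies in an infinite-dimensional \emph{congruence class} of models with the same tree distribution but very different histories. The ensuing debate is surveyed in \cite{Morlon2022}. Identifiability has since been recovered in two ways. One is to restrict the shape of the rate functions, to piecewise constant or piecewise polynomial ones \cite{Legried2022,Legried2023}. The other is to add data, such as fossils \cite{Truman2025} or information on speciation events hidden along the edges of the tree \cite{Dieselhorst2026}.

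In \emph{multitype} models \cite{Maddison2007,Beaulieu2016}, rates depend on a heritable type, which may change along lineages or at speciation \cite{Goldberg2012,Maliet2019}. Dragomir, Allman, and Rhodes \cite{Dragomir2022} proved generic identifiability with unobserved types when rates are constant, there is no extinction, and types do not change at speciation. They asked whether extinction can be included, and whether maximum likelihood from one tree is consistent.

Real clades are presumably subject to both kinds of rate variation. For models that combine them, Celentano, DeWitt, Prillo, and Song \cite{Celentano2024} showed that the tree distribution is always that of a model without extinction, provided rates of type change may also vary with time. Dieselhorst and Stadler \cite{Dieselhorst2026} note that the congruence classes of such multitype models have not been characterized. One might expect that adding hidden types to a non-identifiable model could only make matters worse.

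\medskip

In this paper we show that the opposite is true. We consider $m$ hidden types, each with its own arbitrary rate functions $\lambda_i(t)$ and $\mu_i(t)$. Types switch along lineages at constant rates, and at a speciation each daughter draws its type from a constant stochastic matrix $K$. Only the reconstructed tree is observed. Under explicit generic conditions we determine the congruence classes of these $m$-type models (Theorem \ref{thm:class}), and find a dichotomy.

If $K\ne I$, by however little, then all $2m$ rate functions, the switching rates, and $K$ are identifiable up to label swapping, given the sampling fraction. Generically the sampling fraction is identifiable too (Theorem \ref{thm:main}). No shape is assumed for any rate function, and no data beyond the tree is used.

If $K=I$, exactly one function is undetermined, whatever the number of types. Several common assumptions on how extinction varies across types fix this function, while leaving variation through time unrestricted (Corollary \ref{cor:KI}). The sharpest statement holds when all types share one extinction rate $\mu(t)$, a class containing every model of \cite{Louca2020}. There $\mu(t)$ is identifiable at every time at which the types do not all have the same speciation rate, even if the number of types is unknown (Theorem \ref{thm:neutral}). Within this class, non-identifiability of extinction requires exact homogeneity of lineages.

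Finally, we prove that maximum likelihood over compact, possibly infinite-dimensional, families of these models is consistent from a single tree (Theorem \ref{thm:mle} and Corollary \ref{cor:mle}). The constant-rate case answers the two questions of \cite{Dragomir2022} mentioned above.

The reason for these results is that selection among hidden types supplies a scale that a homogeneous model lacks. With two types, $K=I$, and a common extinction rate, the tree turns out to reveal both $\lambda_1(t)/\lambda_2(t)$ and $\lambda_1(t)-\lambda_2(t)$, and so reveals each rate. When $K\neq I$, a speciation that leaves only one surviving daughter can still change the type of the lineage, and so alter the shape of the tree below it. That information on hidden speciations restores identifiability is the insight of \cite{Dieselhorst2026}, where such information comes from sequence data. Here it comes from the tree itself.

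\medskip

Several earlier ideas enter our proofs. The description of the reconstructed tree as a pure-birth process is that of \cite{Nee1994,Celentano2024}. As in \cite{Dragomir2022}, the hidden types are recovered using conditional independence around a node. We use whole subtrees in place of three edge lengths, and replace the mixture theorem of \cite{Allman2009} by a direct argument modeled on the uniqueness of minimal linear representations of tree series \cite{Bozapalidis1989}. Deducing consistency from exponentially powerful tests follows the strategy of \cite{Douc2011} for hidden Markov models. Consistency for hidden Markov models on a fixed binary tree was proved in \cite{Weibel2024}, whereas here the tree is itself the observation.

\medskip

Section \ref{sec:model} defines the model. Section \ref{sec:pulled} studies the pure-birth process that generates the reconstructed tree, and Section \ref{sec:count} bounds the growth of its number of lineages. The identifiability theorems are in Section \ref{sec:main}, and consistency is proved in Section \ref{sec:mle}. We close with open questions in Section \ref{sec:discuss}.

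\section{Model definition}\label{sec:model}

Time is measured by \emph{age} $t\ge0$ before the present. A \emph{rate function} is a real function on $[0,\infty)$ that is left-continuous, is continuous at $0$, has right limits, and has finitely many discontinuities in each bounded interval. Derivatives are taken from the left, except at $0$. We write $[m]=\{1,\dots,m\}$ for the set of types, $\one$ for the vector of $1$s, $\mathbf e_i$ for the standard basis vectors, and $x\circ y$ for the entrywise product.

\subsection{The tree model}

A \emph{model} with $m$ types is a tuple $\theta=(\bl,\bmu,S,K,\rho)$. The vectors $\bl(t)$ and $\bmu(t)$ consist of rate functions $\lambda_i(t)>0$ and $\mu_i(t)\ge0$. The $m\times m$ matrix $S=(s_{ij})$ is a Markov rate matrix, $K=(K_{ij})$ is a stochastic matrix, and $\rho\in(0,1]$. A tree of depth $T$ is generated as follows.

\begin{enumerate}
\item One lineage starts at age $T$, with its type drawn from a root distribution.
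\item Lineages evolve independently toward age $0$. At age $t$, a lineage of type $i$ switches to type $j\ne i$ at rate $s_{ij}$, goes extinct at rate $\mu_i(t)$, and speciates at rate $\lambda_i(t)$. At a speciation it is replaced by a left and a right daughter, whose types are drawn independently from row $i$ of $K$.
\item Each lineage alive at age $0$ is sampled independently with probability $\rho$. We condition on at least one being sampled.
\item Lineages without sampled descendants are deleted and nodes with one child are suppressed. This gives the \emph{colored reconstructed tree}. Erasing all types gives the \emph{observed tree}.
\end{enumerate}

\begin{rmk}
The daughters are exchangeable, so the left-right order is uniformly random and carries no information. The case $m=1$ is the model of \cite{Louca2020}. Constant rates with $K=I$ give the multitype birth-death model of \cite{Maddison2007} with types hidden, and taking also $\bmu=\mathbf 0$ and $\rho=1$ gives the model of \cite{Dragomir2022}.
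\end{rmk}

\subsection{Congruence}

The root distribution is a nuisance parameter, which our notion of equivalence leaves free.

\begin{definition}
Models $\theta$ and $\theta^*$, possibly with different numbers of types, are \emph{congruent on $[0,T]$} if, for some choice of their root distributions, their observed trees of depth $T$ have the same distribution.
\end{definition}

Permuting the names of the types, or \emph{label swapping}, always gives a congruent model. Throughout, a $*$ marks quantities belonging to $\theta^*$.

\section{The pulled process}\label{sec:pulled}

Let $p_i(t)>0$ be the probability that a lineage of type $i$ at age $t$ has a sampled descendant. Set $v(t)=Kp(t)$, $D(t)=\diag(\bl(t))$, and
$$A(t)=S+D(t)(2K-I)-\diag(\bmu(t)).$$
Thus $A_{ij}=s_{ij}+2\lambda_iK_{ij}$ for $i\ne j$, and $A\one=\bl-\bmu$.

\begin{lemma}\label{lem:p}
The vector $p$ is the unique solution of
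\begin{equation}\label{eq:p}
p'=Ap-\bl\circ v\circ v,\qquad p(0)=\rho\one .
\end{equation}
\end{lemma}

\begin{proof}
After a speciation of type $i$, some daughter has a sampled descendant with probability $2v_i-v_i^2$. The backward equation is therefore $p_i'=(Sp)_i-(\lambda_i+\mu_i)p_i+\lambda_i(2v_i-v_i^2)$, which is \eqref{eq:p}. Its right side is locally Lipschitz in $p$.
\end{proof}

\begin{definition}
A \emph{pulled process} is given by rate functions forming a positive vector $b(t)$, a Markov rate matrix $R(t)=(r_{ij}(t))$, and a stochastic matrix $\Gamma(t)=(\gamma_{ij}(t))$. In it, a lineage of type $i$ switches to type $j$ at rate $r_{ij}$, and branches at rate $b_i$ into two daughters with types drawn independently from row $i$ of $\Gamma$. No lineage dies, and all are sampled. The \emph{pulled rates} of a model $\theta$ are
\begin{equation}\label{eq:pulled}
b_i=\frac{\lambda_iv_i^2}{p_i},\qquad \gamma_{ij}=\frac{K_{ij}p_j}{v_i},\qquad
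r_{ij}=\bigl(s_{ij}+2\lambda_i(1-v_i)K_{ij}\bigr)\frac{p_j}{p_i}\quad(i\ne j).
\end{equation}
\end{definition}

The next statement is the analog of Theorem 1 of \cite{Celentano2024}, in which one daughter keeps the parental type.

\begin{prop}\label{prop:pulled}
Given its root type, the colored reconstructed tree of $\theta$ has the distribution of the pulled process with rates \eqref{eq:pulled}.
\end{prop}

\begin{proof}
Let $c_i=\lambda_i+\mu_i-s_{ii}$. Condition a lineage of type $i$ at age $t$ on having a sampled descendant. It reaches age $u<t$ without any event with probability
$$\frac{p_i(u)}{p_i(t)}\exp\Bigl(-\int_u^tc_i\Bigr)=\exp\Bigl(-\int_u^t(c_i+p_i'/p_i)\Bigr).$$
The conditional rate of an event is its original rate, times the probability of the specified pattern of survival afterward, divided by $p_i$. A switch to $j$ thus has rate $s_{ij}p_j/p_i$. A speciation with two surviving daughters, of types $j$ and $l$, has rate $\lambda_iK_{ij}K_{il}p_jp_l/p_i=b_i\gamma_{ij}\gamma_{il}$. A speciation with exactly one surviving daughter, of type $j$, has rate $2\lambda_i(1-v_i)K_{ij}p_j/p_i$. By Lemma \ref{lem:p} these rates sum to $c_i+p_i'/p_i$.

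After the event, the surviving lineages are independent and conditioned in the same way. Pruning turns an event of the third kind into a switch if $j\ne i$, and erases it if $j=i$.
\end{proof}

We record an observed tree by its ordered shape and the ages of its nodes, omitting the edge above the oldest node. The set $\cT_t$ of trees with all node ages less than $t$ then increases with $t$. For a pulled process and $t>0$, let $P_{t,i}$ be the distribution on $\cT_t$ of the tree descending from a lineage of type $i$ at age $t$. For a measurable set $E$ of trees, let $P_t(E)$ be the column vector with entries $P_{t,i}(E)$.

Conditioning on survival reweights the root distribution by the positive vector $p(T)$, which is a bijection on distributions. Hence $\theta$ and $\theta^*$ are congruent on $[0,T]$ exactly when
\begin{equation}\label{eq:cong}
\pi P_T(E)=\pi^*P^*_T(E)\quad\text{for all }E,
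\end{equation}
for some probability row vectors $\pi,\pi^*$. In particular, models with equal pulled rates on $[0,T]$ are congruent there.

Let $B=\diag(b)$ and $U=R-B$. For $u\le t$ define $\Phi(t,u)$ by
$$\partial_t\Phi(t,u)=U(t)\Phi(t,u),\qquad\Phi(u,u)=I.$$
Its $(i,j)$ entry is the probability that a lineage of type $i$ at age $t$ reaches age $u$ without branching and has type $j$ there. So $\Phi(t,u)$ is continuous, non-singular, and non-negative, with positive diagonal. For the pulled process of a model, its $(i,j)$ entry is also positive when $s_{ij}>0$ and $u<t$. Finally, define
$$\beta_t(x,y)=b(t)\circ(\Gamma(t)x)\circ(\Gamma(t)y),\qquad V_t=\spn\{P_t(E): E\text{ measurable}\}.$$

\begin{lemma}\label{lem:closed}
For any pulled process and $0<u\le t$,
$$\one\in V_t,\qquad \Phi(t,u)V_u\subseteq V_t,\qquad \beta_t(V_t,V_t)\subseteq V_t.$$
\end{lemma}

\begin{proof}
The first claim holds since $P_t(\cT_t)=\one$. The Markov property gives $P_t(E\cap\cT_u)=\Phi(t,u)P_u(E)$, which proves the second. As $P_t(\cT_t\setminus\cT_u)=\one-\Phi(t,u)\one$, it also shows that $P_t(E)$ is continuous in $t$.

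Consider the event that the oldest node has age in $(t-\delta,t)$, and that its left and right subtrees lie in $E_1$ and $E_2$. Its vector of probabilities is
$$\int_{t-\delta}^t\Phi(t,u)\,\beta_u\bigl(P_u(E_1),P_u(E_2)\bigr)\,du\ \in V_t .$$
Divide by $\delta$ and let $\delta\to0$. Since the rates are left-continuous and $V_t$ is closed, $\beta_t(P_t(E_1),P_t(E_2))\in V_t$. The third claim follows by bilinearity.
\end{proof}

To ensure that different types produce different trees, we use a condition like Assumption 3 of \cite{Dragomir2022}. It involves the speciation rates only at the present.

\begin{assump}\label{a:M}
With $D=D(0)$, the matrix $M=\begin{pmatrix}\one& DK\one&(DK)^2\one&\cdots&(DK)^{m-1}\one\end{pmatrix}$ is non-singular.
\end{assump}

For $m=2$ this says $\lambda_1(0)\ne\lambda_2(0)$, whatever $K$ is. For $K=I$ the matrix $M$ is Vandermonde, and the assumption says that the $\lambda_i(0)$ are distinct.

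\begin{prop}\label{prop:full}
Under Assumption \ref{a:M}, $V_t=\R^m$ for all $t>0$.
\end{prop}

\begin{proof}
Since $\beta_u(x,\one)=B(u)\Gamma(u)x$, Lemma \ref{lem:closed} shows that $(B(u)\Gamma(u))^n\one\in V_u$ for all $n\ge0$. As $u\to0$, $B(u)\Gamma(u)\to\rho D(0)K$. So the vectors with $n<m$ are independent for small $u$, and $V_u=\R^m$. For larger $t$, use $V_t\supseteq\Phi(t,u)V_u$.
\end{proof}

\section{Lineage counting process}\label{sec:count}

Let $N(t)$ be the number of lineages at age $t$ in the observed tree of depth $T$. For inference from one tree, we need to know that most of its length lies near the present.

\begin{lemma}\label{lem:count}
Suppose $0<b_-\le b_i(t)\le b_+$ for all $i$ and $t$. Fix $L>0$, and let
$$\psi(t)=e^{b_+L}\ \ (t\le L),\qquad \psi(t)=2e^{-b_-(t-L)/2}\ \ (t>L).$$
Then $\mathbb E[N(t)/N(L)]\le\psi(t)$ for all $T>L$ and $t\in[0,T]$. In particular, $N(L)\to\infty$ in probability as $T\to\infty$.
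\end{lemma}

\begin{proof}
The descendants of each lineage can be coupled to lie between Yule processes of rates $b_-$ and $b_+$. The upper comparison gives the claim for $t\le L$.

Let $t>L$ and $q=e^{-b_-(t-L)}$. Given $N(t)=n$, the variable $N(L)$ stochastically dominates a sum of $n$ independent copies of a geometric variable $Y$, with $\mathbb P(Y=k)=q(1-q)^{k-1}\le q$. By convexity of $1/x$ and the Cauchy--Schwarz inequality,
$$\mathbb E\Bigl[\frac{N(t)}{N(L)}\Bigr]\le\mathbb E\Bigl[\frac1Y\Bigr]\le\Bigl(\sum_{k\ge1}\mathbb P(Y=k)^2\Bigr)^{1/2}\Bigl(\sum_{k\ge1}k^{-2}\Bigr)^{1/2}\le2\sqrt q .$$
Taking $t=T$, where $N(T)=1$, gives the last statement.
\end{proof}

\section{Identifiability of the model}\label{sec:main}

We first show that the observed tree determines the pulled rates, and then ask which models share them. This needs one more assumption.

\begin{assump}\label{a:K}
The matrix $K$ is non-singular with positive diagonal. The directed graph on $[m]$ with an edge $i\to j$ whenever $i\ne j$ and $s_{ij}+K_{ij}>0$ is strongly connected.
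\end{assump}

Assumptions \ref{a:M} and \ref{a:K} both hold off the zero set of the polynomial $\det M\cdot\det K\cdot\prod_{i,j}K_{ij}$ in the finitely many variables $\bl(0),K$. None of its factors vanishes identically, so the assumptions are generic. They also hold when $K=I$, $S$ is irreducible, and the $\lambda_i(0)$ are distinct.

To compare $\theta$ and $\theta^*$, we view their two pulled processes as one, on the disjoint union of their sets of types, with block diagonal matrices. Lemma \ref{lem:closed} applies to this \emph{joint process}, whose space $V_t$ we denote by
$$J_t=\spn\{(P_t(E),P_t^*(E)):E\text{ measurable}\}.$$
Equation \eqref{eq:cong} says that $(\pi,-\pi^*)$ annihilates $J_T$.

\begin{prop}\label{prop:id}
Let $\theta$ have $m$ types and satisfy Assumptions \ref{a:M} and \ref{a:K}. Let $\theta^*$ be any model with $m^*\le m$ types that is congruent to $\theta$ on $[0,T]$. Then $m^*=m$ and, after label swapping, the two models have the same pulled rates on $[0,T]$.
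\end{prop}

\begin{proof}
Note that $\Gamma=\diag(v)^{-1}K\diag(p)$ is non-singular and has the zero pattern of $K$.

We first show that $Z_t=\{x\in\R^m:(x,\mathbf 0)\in J_t\}$ is zero for $0<t<T$. By Proposition \ref{prop:full}, every $y\in\R^m$ is the first component of an element of $J_t$. So Lemma \ref{lem:closed} gives
$$\Phi(t,u)Z_u\subseteq Z_t,\qquad\beta_t(Z_t,\R^m)\subseteq Z_t .$$
Suppose $\mathbf 0\ne x\in Z_u$ with $u<T$. Choose $i$ with $(\Gamma(u)x)_i\ne0$, and $y$ with $\Gamma(u)y=\mathbf e_i$. Then $\beta_u(x,y)$ is a non-zero multiple of $\mathbf e_i$, so $\mathbf e_i\in Z_u$.

Now if $z\in Z_u$ is non-negative and $t>u$, then
$$\beta_t(\Phi(t,u)z,\one)=B(t)\Gamma(t)\Phi(t,u)z$$
is a non-negative element of $Z_t$. Because $\Gamma$ and $\Phi$ have positive diagonals, its support contains that of $z$, together with every type that has an edge into the support of $z$. Starting from $\mathbf e_i$ and repeating this at $m$ increasing ages ending with $T$, we obtain a strictly positive $z\in Z_T$. But \eqref{eq:cong} gives $\pi z=0$, a contradiction.

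Thus for $0<t<T$ the space $J_t$ projects injectively into $\R^{m^*}$, and it projects onto $\R^m$. Hence $m\le\dim J_t\le m^*\le m$, and
$$J_t=\{(G_tx,x):x\in\R^m\}$$
for a non-singular matrix $G_t$. Lemma \ref{lem:closed} now reads
\begin{equation}\label{eq:G}
G_t\one=\one,\qquad G_t\Phi^*(t,u)=\Phi(t,u)G_u,\qquad G_t\beta_t^*(x,y)=\beta_t(G_tx,G_ty).
\end{equation}

Fix $t$ and drop it from the notation. Taking $y=\one$ in the last equation gives $GB^*\Gamma^*=B\Gamma G$. So $\Gamma^*$ is non-singular, and $H=\Gamma G(\Gamma^*)^{-1}$ satisfies $GB^*=BH$. Replacing $x,y$ in the last equation of \eqref{eq:G} by $(\Gamma^*)^{-1}x,(\Gamma^*)^{-1}y$ then gives
$$H(x\circ y)=Hx\circ Hy\quad\text{for all }x,y\in\R^m.$$
The $m$ vectors $H\mathbf e_i$ are therefore non-zero, have entries in $\{0,1\}$, and have disjoint supports. That is, $H$ is a permutation matrix. Since $G=BH(B^*)^{-1}$ has the zero pattern of $H$ and $G\one=\one$, we find $G=H$.

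By the middle equation of \eqref{eq:G}, the permutation matrix $G_t$ is continuous in $t$, and so constant. Swap labels to make it $I$. Then $B^*=B$, $\Gamma^*=\Gamma$, and $\Phi^*=\Phi$ on $(0,T)$. Differentiating the last equality gives $U^*=U$, so $R^*=R$. The equalities extend to ages $0$ and $T$ by one-sided continuity.
\end{proof}

We can now describe the congruence classes.

\begin{theorem}\label{thm:class}
Let $\theta$ have $m$ types and satisfy Assumptions \ref{a:M} and \ref{a:K}. A model $\theta^*$ with at most $m$ types is congruent to $\theta$ on $[0,T]$ if and only if it has $m$ types and, after label swapping, there is a positive, continuous, piecewise $C^1$ function $h$ such that on $[0,T]$
\begin{gather}
K^*=K,\qquad \rho^*=\rho/h(0),\qquad \bl^*=h\bl,\label{eq:h1}\\
\bmu^*=\bmu+(h-1)\bl+(h'/h)\one,\label{eq:h2}\\
s^*_{ij}=s_{ij}+2(1-h)\lambda_iK_{ij}\qquad(i\ne j).\label{eq:h3}
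\end{gather}
The ``if'' direction needs neither assumption.
\end{theorem}

\begin{proof}
Given \eqref{eq:h1}, equations \eqref{eq:h2} and \eqref{eq:h3} together are equivalent to
\begin{equation}\label{eq:A}
A^*=A-(h'/h)I,
\end{equation}
as one sees by comparing row sums and off-diagonal entries. We also use that
\begin{equation}\label{eq:r}
r_{ij}=(A_{ij}-2\lambda_iv_iK_{ij})\,p_j/p_i\qquad(i\ne j).
\end{equation}

If \eqref{eq:h1} and \eqref{eq:A} hold, then $p/h$ solves equation \eqref{eq:p} for $\theta^*$. So $p^*=p/h$ and $\lambda_i^*v_i^*=\lambda_iv_i$. By \eqref{eq:pulled} and \eqref{eq:r} the pulled rates agree, and the models are congruent.

Conversely, suppose they are congruent. By Proposition \ref{prop:id} we may assume that their pulled rates agree. Since $\Gamma(0)=K$, we have $K^*=K$. Let $h_i=p_i/p_i^*$, so that $h_i(0)=\rho/\rho^*$ for every $i$. Consider an edge $i\to j$ of the graph in Assumption \ref{a:K}. If $K_{ij}>0$, then $\gamma_{ij}/\gamma_{ii}=K_{ij}p_j/(K_{ii}p_i)$, and equating this with its starred version gives $h_i=h_j$. If $K_{ij}=0$, then $s_{ij}>0$, and $r_{ij}=r_{ij}^*$ gives $h_j/h_i=s^*_{ij}/s_{ij}$. This ratio is constant in time and equals $1$ at age $0$, so again $h_i=h_j$. By connectedness all the $h_i$ equal one function $h$.

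Now $p^*=p/h$ and $b^*=b$ give $\bl^*=h\bl$, which completes \eqref{eq:h1}. By \eqref{eq:r}, $R^*=R$ shows that $A^*-A$ is diagonal. Substituting $p^*=p/h$ in \eqref{eq:p} for both models gives $(A^*-A+(h'/h)I)p=\mathbf 0$. As $p$ is positive, \eqref{eq:A} follows.
\end{proof}

For $m=1$ this is the congruence class of \cite{Louca2020}. With more types, equation \eqref{eq:h3} is an additional constraint, since its left side does not depend on time. This gives our main result.

\begin{theorem}\label{thm:main}
Let $\theta$ have $m$ types and satisfy Assumptions \ref{a:M} and \ref{a:K}, with $K\ne I$. Let $\theta^*$ be a model with at most $m$ types that is congruent to $\theta$ on $[0,T]$. Suppose that either
\begin{enumerate}
\item[(a)] $\rho^*=\rho$, or
\item[(b)] there are types $i,j$ with $K_{ii},K_{jj}<1$ for which $\lambda_i/\lambda_j$ is not constant on $[0,T]$.
\end{enumerate}
Then, up to label swapping, $(S^*,K^*,\rho^*)=(S,K,\rho)$, and $\bl^*=\bl$ and $\bmu^*=\bmu$ on $[0,T]$.

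In contrast, every model with $K=I$ is congruent to infinitely many others with the same $S$, $K$, and $\rho$.
\end{theorem}

\begin{proof}
Let $h$ be as in Theorem \ref{thm:class}. It suffices to show that $h\equiv1$. For each $i$ with $K_{ii}<1$, some off-diagonal entry in row $i$ of $K$ is positive, so by \eqref{eq:h3} there is a constant $c_i$ with
$$(1-h(t))\lambda_i(t)=c_i\quad\text{for all }t\in[0,T].$$
In case (a), $h(0)=1$. Taking any such $i$ gives $c_i=0$, and so $h\equiv1$. In case (b), if $c_j\ne0$ then $\lambda_i/\lambda_j=c_i/c_j$ would be constant. So $c_j=0$, and again $h\equiv1$.

If $K=I$, then for each $c>0$ the function $h(t)=e^{ct}$ defines a congruent model through \eqref{eq:h1}--\eqref{eq:h3}.
\end{proof}

\begin{rmk}
Mass extinctions are identifiable as well. Suppose that at certain positive ages, finitely many in each bounded interval, each lineage survives only with a positive probability depending on the age and its type. Then $p$, taken left-continuous, jumps by these factors, and the pulled rates are still given by \eqref{eq:pulled}. The derivations of $p^*=p/h$, of \eqref{eq:h1} and \eqref{eq:h3}, and of $h\equiv1$ do not use continuity of $p$ at positive ages. So in Theorem \ref{thm:main} we still have $p^*=p$. The jumps of $p$ give the mass extinctions, and \eqref{eq:p} gives $\bmu$ between them.
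\end{rmk}

When $K=I$, the function $h$ acts on all types in the same way. It is therefore fixed by assumptions on how rates vary across types, with none on how they vary in time.

\begin{cor}\label{cor:KI}
Let $\theta$ have $m$ types, $K=I$, $S$ irreducible, and distinct $\lambda_i(0)$. Let $\theta^*$ have at most $m$ types and be congruent to $\theta$ on $[0,T]$. After label swapping, the models have the same $S$ and $K$, the same ratios $\lambda_i(t)/\lambda_j(t)$, and the same differences of net diversification rates $(\lambda_i(t)-\mu_i(t))-(\lambda_j(t)-\mu_j(t))$ on $[0,T]$. If $\rho^*=\rho$, all their parameters agree on $[0,T]$ in each of the following cases.
\begin{enumerate}
\item[(a)] (Constant rates) Both models have constant rates.
\item[(b)] (Common turnover) $\bmu(t)=\epsilon(t)\bl(t)$ and $\bmu^*(t)=\epsilon^*(t)\bl^*(t)$ for scalar functions $\epsilon,\epsilon^*$, and $\one,\bl(t)$ are linearly independent for a dense set of $t$.
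\item[(c)] (Proportional hazards) $\bmu(t)=g(t)\mathbf c$ and $\bmu^*(t)=g^*(t)\mathbf c^*$ for scalar functions $g,g^*$ and constant vectors $\mathbf c,\mathbf c^*$, with $g(0)>0$, and $\one,\mathbf c,\bl(t)$ are linearly independent for a dense set of $t$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is immediate from \eqref{eq:h1}--\eqref{eq:h3}. Now let $\rho^*=\rho$, so that $h(0)=1$. In case (a), $\bl^*=h\bl$ makes $h$ constant. In case (b), equation \eqref{eq:h2} shows that $(h'/h)\one$ is a multiple of $\bl$. So $h'=0$ on a dense set, and $h$ is constant. In case (c), $\bmu^*(0)=g(0)\mathbf c+h'(0)\one$ is a non-zero element of $\spn(\one,\mathbf c)$, so $\mathbf c^*$ lies in this plane. By \eqref{eq:h2} so does $(h-1)\bl$, and thus $h=1$ on a dense set.
\end{proof}

Call a model \emph{neutral} if $K=I$, $S$ is irreducible, and all types share one extinction rate $\mu(t)$. For these models we can dispense with genericity, and with any knowledge of $\rho$ or of the number of types.

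\begin{theorem}\label{thm:neutral}
Let $\theta$ and $\theta^*$ be neutral models, with any numbers of types, that are congruent on $[0,T]$. At every $t\in[0,T]$ at which the $\lambda_i(t)$ are not all equal,
$$\mu^*(t)=\mu(t)\quad\text{and}\quad\{\lambda^*_i(t)\}_i=\{\lambda_i(t)\}_i\ \text{ as sets}.$$
If $t=0$ is such an age, then also $\rho^*=\rho$.

Conversely, suppose the $\lambda_i$ all coincide on an open interval on which $\mu$ is bounded away from $0$. Then for each $t$ in that interval there is a congruent neutral model with $\mu^*(t)\ne\mu(t)$.
\end{theorem}

\begin{proof}
In the joint process, $\beta_t(x,y)=b(t)\circ x\circ y$. By Lemma \ref{lem:closed}, multiplication by $b(t)$ maps $J_t$ into itself. This map is injective, so it is onto, and hence $J_t$ is closed under $\circ$. As $J_t$ contains $\one$, it is the space of vectors constant on the blocks of a partition of the joint set of types. It also contains $b(t)$.

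For $t<T$, irreducibility makes the row vectors $\pi\Phi(T,t)$ and $\pi^*\Phi^*(T,t)$ strictly positive. Since $(\pi\Phi(T,t),-\pi^*\Phi^*(T,t))$ annihilates $J_t$, every block contains types of both models.

By Lemma \ref{lem:closed}, $\dim J_t$ is non-decreasing. So there are ages $0=t_0<t_1<\dots<t_n=T$ such that it is constant on each $(t_k,t_{k+1})$. On such an interval $J_t=\Phi(t,u)J_u$ varies continuously, where $\Phi$ now refers to the joint process. There are finitely many partitions, so $J_t$ is constant there. Differentiating gives $U(t)J_t\subseteq J_t$, and so $R(t)J_t\subseteq J_t$. Thus for distinct blocks $X,Y$, the rates $b_X=b_i$ and $r_{XY}=\sum_{j\in Y}r_{ij}$ do not depend on the type $i\in X$, whichever model it belongs to. Letting $u\uparrow t_k$ and $t\downarrow t_k$ in $\Phi(t,u)J_u\subseteq J_t$ shows that each interval's partition refines the previous one.

We claim that on each $[t_k,t_{k+1}]$ the vectors $p$ and $p^*$ are constant on blocks, with values $p_X$ and $p_X^*$, and that $h_X=p_X/p_X^*$ does not depend on $X$. This holds at age $0$. By induction and refinement, we may assume that it holds at $t_k$. Since $b_i=\lambda_ip_i$ and $s_{ij}=r_{ij}p_i/p_j$, equation \eqref{eq:p} becomes
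\begin{equation}\label{eq:lump}
\frac{p_i'}{p_i}=\frac{b_i}{p_i}-b_i-\mu+\sum_{j\ne i}r_{ij}\Bigl(1-\frac{p_i}{p_j}\Bigr).
\end{equation}
When $p$ is constant on blocks, so is the right side. By uniqueness of solutions, $p$ stays constant on blocks, and likewise $p^*$.

For distinct blocks $X,Y$, the quantity $s_{XY}=r_{XY}p_X/p_Y$ equals $\sum_{j\in Y}s_{ij}$ for each type $i\in X$ of $\theta$, and so is constant in time. The same is true of $s^*_{XY}=r_{XY}p^*_X/p^*_Y$. If $s_{XY}>0$, then $h_X/h_Y=s_{XY}/s_{XY}^*$ is constant on the interval, and equals $1$ by continuity at $t_k$. Irreducibility of $S$ now proves the claim. Write $h$ for the common ratio, which is continuous on $[0,T]$.

Away from the $t_k$, the speciation rates are constant on blocks within each model, with $\lambda_X=b_X/p_X$ and $\lambda_X^*=h\lambda_X$. Subtracting \eqref{eq:lump} for the two models gives
$$h'/h=(1-h)\lambda_X+\mu^*-\mu\qquad\text{for every block }X.$$
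So $h=1$ at any such age where the $\lambda_i$ are not all equal. If they are not all equal at $t$, the same is true on an interval to the left of $t$, or to the right if $t=0$. On this interval $h\equiv1$, so $\mu^*=\mu$ and $\lambda_X^*=\lambda_X$ away from the $t_k$. One-sided continuity gives the conclusions at $t$, including $\rho/\rho^*=h(0)=1$ when $t=0$.

For the converse, take a smooth $h$ equal to $1$ outside the interval, with $h(t)=1$ and $h'(t)\ne0$. If $h-1$ and $h'$ are small enough, \eqref{eq:h1}--\eqref{eq:h3} define a neutral model. It is congruent to $\theta$, and $\mu^*(t)=\mu(t)+h'(t)$.
\end{proof}

\section{Consistency of maximum likelihood}\label{sec:mle}

Only one tree is available in practice. We therefore fix a model $\theta_0$, with rates defined at all ages, and observe a single tree $\tau$ of depth $T\to\infty$. The root distribution is arbitrary and may depend on $T$.

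The estimator is chosen from a set $\Theta$ of models containing $\theta_0$. A sequence of models converges if its number of types is eventually constant, $(S,K,\rho)$ converges, and the rate functions converge uniformly on bounded intervals.

\begin{assump}\label{a:Theta}
The set $\Theta$ is compact. There is a constant $C$ such that $1/C\le\lambda_i(t)\le C$, $\mu_i(t)\le C$, and $p_i(t)\ge1/C$, for all models in $\Theta$ and all $i,t$.
\end{assump}

A nonparametric example is the set of $m$-type models with $S$ bounded, $\rho$ and $\bl$ bounded below, rate functions bounded and Lipschitz, and $\lambda_i-\mu_i\ge c>0$ beyond some age, all with fixed constants. It is compact by the Arzel\`a--Ascoli theorem. The bound on $p$ holds because at an index minimizing $p_i$, equation \eqref{eq:p} gives $p_i'\ge p_i(\lambda_i-\mu_i-\lambda_ip_i)$.

Another example is any compact set of constant-rate models for which $A$ is irreducible with positive leading eigenvalue. Here a small multiple of the positive right eigenvector of $A$ is a subsolution of the cooperative system \eqref{eq:p}, and so bounds $p$ below.

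In a pulled process, a lineage of type $i$ undergoes fewer than $d=m^2+m$ kinds of \emph{events}. These are switches, at rates $r_{ij}$, and branchings into ordered pairs of types, at rates $b_i\gamma_{ij}\gamma_{il}$. More generally, any choice of bounded event rates $w_{i,e}(t)\ge0$ defines a branching process of colored trees. With respect to counting measure on the discrete data and Lebesgue measure on the ages of events, a colored tree has density
\begin{equation}\label{eq:dens}
\prod_{\text{events}}w_{i,e}(t)\ \cdot\ \exp\Bigl(-\int_0^T\sum_{\text{lineages at }t}\ \sum_ew_{i,e}(t)\,dt\Bigr),
\end{equation}
where $i$ is the type of the lineage concerned. Integrating over the colorings of $\tau$ with root type $i$ gives the density $f_i(\tau)$ of the observed tree. For the pulled process of $\theta$ we write $f_{\theta,i}$.

By a \emph{likelihood} we mean any measurable function $\ell(\theta)=\ell(\theta;\tau)$, continuous in $\theta$, that satisfies
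$$C_0^{-1}\max_if_{\theta,i}(\tau)\le\ell(\theta)\le C_0\max_if_{\theta,i}(\tau)$$
for a constant $C_0$ independent of $T$. This allows fixed positive root weights, or maximization over the root distribution. As $1/C\le p_i(T)\le1$, it also allows either conditioning on survival or not.

\begin{lemma}\label{lem:compare}
Consider two processes with event rates $w$ and $w^+$, where $w_{i,e}\le C_1$.
\begin{enumerate}
\item If $|w_{i,e}-w^+_{i,e}|\le\delta$ on $[0,L]$, then the total variation distance between $P_{L,i}$ and $P^+_{L,i}$ is at most $d\delta Le^{dC_1L}$.
\item If $w_{i,e}\le w^+_{i,e}$ and $\sum_e(w^+_{i,e}(t)-w_{i,e}(t))\le\Delta(t)$ for all $i$ and $t$, then for every $\tau$
$$f_i(\tau)\le f_i^+(\tau)\exp\Bigl(\int_0^T\Delta(t)N(t)\,dt\Bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Couple the processes to agree until a first discrepant event. Such events occur at rate at most $d\delta$ per lineage, and the expected number of lineages in the first process is at most $e^{dC_1L}$. This proves the first claim. The second inequality holds for the densities \eqref{eq:dens} of each coloring, and $N$ does not depend on the coloring.
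\end{proof}

\begin{theorem}\label{thm:mle}
Under Assumption \ref{a:Theta}, let $F\subseteq\Theta$ be a closed set containing no model that is congruent to $\theta_0$ on $[0,L]$ for every $L>0$. Then, for a single tree generated by $\theta_0$,
$$\mathbb P\Bigl(\sup_{\theta\in F}\ell(\theta)\ge\ell(\theta_0)\Bigr)\to0\quad\text{as }T\to\infty .$$
\end{theorem}

\begin{proof}
By Assumption \ref{a:Theta} and \eqref{eq:pulled}, all event rates of models in $\Theta$ are bounded by some $C_1$, and $C^{-3}\le b_i\le C^2$. By Gr\"onwall's inequality for \eqref{eq:p}, the event rates depend continuously on $\theta$, uniformly on bounded intervals.

We begin by constructing a test. Let $\theta_1\in F$, and choose $L$ so that it is not congruent to $\theta_0$ on $[0,L]$. By \eqref{eq:cong}, the convex hulls of $\{P^{\theta_0}_{L,i}\}_i$ and $\{P^{\theta_1}_{L,j}\}_j$ are disjoint. They are compact subsets of a finite-dimensional space of signed measures, on which every linear functional is integration against a bounded measurable function. So there are a measurable $\varphi:\cT_L\to[0,1]$ and numbers $a$ and $\eta>0$ with
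$$\int\varphi\,dP^{\theta_0}_{L,i}\ge a+\eta,\qquad\int\varphi\,dP^{\theta_1}_{L,j}\le a-3\eta\qquad\text{for all }i,j.$$
By Lemma \ref{lem:compare}, the second bound holds with $a-2\eta$ on a closed neighborhood of $\theta_1$. Finitely many such neighborhoods cover $F$. We may thus assume that all models in $F$ have the same number $m$ of types, and satisfy $\int\varphi\,dP^\theta_{L,j}\le a-2\eta$ for a single choice of $L,\varphi,a,\eta$.

Next we replace $F$ by finitely many dominating processes. Fix $\varepsilon>0$. For $\delta>0$ and $L'>L$, let
$$\Delta(t)=2d\delta\ \ (t\le L'),\qquad\Delta(t)=dC_1\ \ (t>L').$$
The function $\psi$ of Lemma \ref{lem:count} for $\theta_0$ is integrable. So we can choose $\delta$ and $L'$, independently of $T$, such that
\begin{equation}\label{eq:choice}
\int_0^\infty\Delta(t)\psi(t)\,dt\le\varepsilon\eta^2/2,\qquad d\delta Le^{dC_1L}\le\eta .
\end{equation}
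By compactness there are finitely many models in $F$, indexed by $\nu=1,\dots,n$, such that every $\theta\in F$ has event rates within $\delta$ of one of them on $[0,L']$. Define process $\nu$ by adding $\delta$ to every event rate of the $\nu$-th model on $[0,L']$, and setting every event rate to $C_1$ at greater ages. By Lemma \ref{lem:compare} and \eqref{eq:choice}, $\int\varphi\,dP^\nu_{L,j}\le a-\eta$ for all $\nu,j$, and
\begin{equation}\label{eq:env}
\sup_{\theta\in F}\ell(\theta)\le C_0\max_{\nu,i}f_i^\nu(\tau)\ \exp\Bigl(\int_0^T\Delta(t)N(t)\,dt\Bigr).
\end{equation}

Let $T>L'$ and $N=N(L)$. Let $\bar\varphi$ be the average of $\varphi$ over the $N$ subtrees descending from the lineages at age $L$. Both $N$ and $\bar\varphi$ are functions of the observed tree. Given the colored tree down to age $L$, these subtrees are independent, with distributions $P_{L,j}$ determined by their types. Hoeffding's inequality states that an average of $N$ independent $[0,1]$-valued variables exceeds its mean by $\eta$ or more with probability at most $e^{-2\eta^2N}$, and similarly for the lower tail. Under $\theta_0$, it gives
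$$\mathbb P(\bar\varphi<a)\le\mathbb E\,e^{-2\eta^2N}\to0,$$
by Lemma \ref{lem:count}. Under process $\nu$ with root type $i$, it gives $\mathbb P^\nu_i(\bar\varphi\ge a\mid N)\le e^{-2\eta^2N}$. Writing $f_0$ for the true density of $\tau$, it follows that
$$\mathbb E\Bigl[1_{\{\bar\varphi\ge a\}}\,e^{\eta^2N}\frac{f_i^\nu}{f_0}\Bigr]\le\mathbb E_i^\nu\Bigl[1_{\{\bar\varphi\ge a\}}\,e^{\eta^2N}\Bigr]\le1 .$$
By Markov's inequality and a union bound, with probability at least $1-\varepsilon-o(1)$,
$$\max_{\nu,i}f_i^\nu\le(mn/\varepsilon)\,e^{-\eta^2N}f_0 .$$
By Lemma \ref{lem:count}, \eqref{eq:choice}, and Markov's inequality, $\int_0^T\Delta(t)N(t)\,dt\le\eta^2N/2$ with probability at least $1-\varepsilon$. Also $f_0\le\max_if_{\theta_0,i}\le C_0\ell(\theta_0)$. So by \eqref{eq:env}, with probability at least $1-2\varepsilon-o(1)$,
$$\sup_{\theta\in F}\ell(\theta)\le C_0^2\,(mn/\varepsilon)\,e^{-\eta^2N/2}\,\ell(\theta_0).$$
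Since $n$ does not depend on $T$, $N\to\infty$ in probability, and $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{cor}\label{cor:mle}
Under Assumption \ref{a:Theta}, let $\hat\theta_T$ be a measurable maximizer of $\ell$ over $\Theta$, computed from a single tree of depth $T$.
\begin{enumerate}
\item Suppose $\theta_0$ has $m$ types and satisfies Assumptions \ref{a:M} and \ref{a:K}, with $K\ne I$, and that models in $\Theta$ have at most $m$ types. Suppose also that $\rho$ is the same throughout $\Theta$, or that $\theta_0$ satisfies condition (b) of Theorem \ref{thm:main} on some interval. Then $\hat\theta_T\to\theta_0$ in probability, up to label swapping. In particular, all speciation and extinction rate functions are consistently estimated, uniformly on bounded intervals.
\item The same conclusion holds when $K=I$, if $\rho$ is the same throughout $\Theta$ and every pair $(\theta_0,\theta^*)$ with $\theta^*\in\Theta$ meets the conditions on the parameters in Corollary \ref{cor:KI} and one of its cases.
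\item If all models in $\Theta$ are neutral, with any numbers of types, then $\hat\mu_T\to\mu$ in probability, uniformly on each compact set of ages at which the true speciation rates are not all equal.
\end{enumerate}
\end{cor}

\begin{proof}
We always have $\ell(\hat\theta_T)\ge\ell(\theta_0)$. In the first two cases, suppose a model in $\Theta$ is congruent to $\theta_0$ on every $[0,L]$. By Theorem \ref{thm:main} or Corollary \ref{cor:KI}, it agrees on $[0,L]$ with a relabeling of $\theta_0$, for all large $L$. There are finitely many relabelings, so it equals one of them. Apply Theorem \ref{thm:mle} with $F$ the complement in $\Theta$ of an open neighborhood of these relabelings.

In the third case, let $F$ consist of the models whose extinction rate is at uniform distance at least $\varepsilon$ from $\mu$ on the given compact set. By Theorem \ref{thm:neutral}, Theorem \ref{thm:mle} applies to $F$.
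\end{proof}

\section{Discussion}\label{sec:discuss}

Theorems \ref{thm:main} and \ref{thm:neutral} show that a tree of living species can determine arbitrary histories of speciation and extinction, once lineages differ heritably in their rates. Corollary \ref{cor:mle} shows that one large tree suffices. Even when $K=I$ and absolute rates are not identifiable, Corollary \ref{cor:KI} shows that the effect of type on net diversification is. Arbitrary variation of rates through time does not confound it.

The structural assumption behind these results is that the inheritance mechanism $(S,K)$ is constant in time, and it cannot simply be dropped. If $S$ may vary freely, equation \eqref{eq:h3} no longer constrains $h$ beyond keeping rates non-negative, and congruent models reappear. We have also assumed that sampling does not depend on type. Outside the neutral case, we have compared $\theta$ only with models having no more types than it has.

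We have not obtained rates of convergence. The distribution of a tree of given depth is continuous in the parameters, so when the types are nearly identical a very large tree will be needed to separate histories that are congruent in the homogeneous limit. Quantifying this is the most important next step for applications. It would also be valuable to allow dependent daughter types, as in \cite{Goldberg2012,Celentano2024}, and continuous types, as in \cite{Maliet2019}. Lemma \ref{lem:closed} does not depend on the independence of daughters, but the step showing that $G_t$ is a permutation does, and would need a new argument.

\end{document}
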